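\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Conv}{Conv}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\s}{\sigma}
\newcommand{\tW}{\tilde W}
\newcommand{\tS}{\tilde{\mathbb S}}
\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\ba}{\mathbf a}
\newcommand{\umu}{\underline\mu}

\begin{document}

\title[A short proof of the Kottwitz-Rapoport conjecture]{A short proof of the Kottwitz-Rapoport conjecture on unions of affine Deligne-Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

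\begin{abstract}
We give a short proof of He's theorem that $X(\mu,b)_J$ is nonempty exactly when $[b]\in B(G,\mu)$, and that the maps changing the parahoric level are surjective. The proof is uniform for all connected reductive groups over non-archimedean local fields. The converse to Mazur's inequality is obtained from a fixed point of a piecewise isometry of one apartment.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{} A point in the special fiber of a Shimura variety with parahoric level gives rise to an isocrystal with additional structure, together with a chain of lattices in it. The isocrystal is described by a $\s$-conjugacy class $[b]$. The position of the chain relative to its image under Frobenius lies in the admissible set $\Adm(\mu)$. One would like to know which classes $[b]$ are compatible with this constraint. This is a question about a reductive group over a local field, and it makes sense for every cocharacter $\mu$.

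\subsection{} Let $G$ be a connected reductive group over a non-archimedean local field $F$, let $L$ be the completed maximal unramified extension of $F$, and let $P_J\subset G(L)$ be a standard parahoric subgroup stable under the Frobenius $\s$. The lattice chains in question are the points of
$$X(\mu,b)_J=\{gP_J\in G(L)/P_J;\ g^{-1}b\s(g)\in P_J\Adm(\mu)P_J\}.$$
The following statement was conjectured by Kottwitz and Rapoport \cite{KR2}, \cite{Ra} and proved by He \cite{H3}. Our aim is to give a simpler proof.

\begin{thmA}
The set $X(\mu,b)_J$ is nonempty if and only if $[b]\in B(G,\mu)$. For $P_J\subset P_{J'}$, the projection $X(\mu,b)_J\to X(\mu,b)_{J'}$ is surjective.
\end{thmA}

\subsection{} The ``only if'' part is known as Mazur's inequality. At hyperspecial level it is due to Rapoport and Richartz \cite{RR}. The converse is the harder direction. Before \cite{H3}, cases of it were settled by Kottwitz and Rapoport \cite{KR2}, Fontaine and Rapoport \cite{FR}, Wintenberger \cite{Wi} and Gashi \cite{Ga}, among others. These results concern quasi-split groups.

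The proof of the general case in \cite{H3} rests on the following results.
\begin{itemize}
\item The theory of minimal length elements in conjugacy classes of affine Weyl groups \cite{HN1}.
\item The closure relations between Newton strata for unramified groups \cite{Vi}, \cite{Ha}. These depend on a purity theorem and on the dimension formula for affine Deligne-Lusztig varieties.
\item The theorem of He and Nie \cite{HN2} that $B(G,\mu)$ has a largest element, and that it has a representative in $\Adm(\mu)$. This is proved by reduction to the superbasic case and an explicit construction in type $A$.
\item The additivity and the compatibility of admissible sets.
\end{itemize}
Haines and He \cite{HH} later simplified the last item, using a description of $\Adm(\mu)$ by obtuse cones.

\subsection{} We quote none of these results. Our input consists of standard facts on Coxeter groups and Bruhat-Tits buildings, Kottwitz's basic results on $\s$-conjugacy classes, and Lang's theorem. The main step is the following statement on the Iwahori-Weyl group. The notation is explained in \S\ref{prelim}.

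\begin{thmB}
Let $w\in W_at^{\umu}$ with $\bar\nu_w\le\mu^\diamond$. Then there exist $x\in W_a$ and a $\s$-stable subset $K\subset\tS$ with $W_K$ finite, such that
$$x^{-1}w\s(x)\in\Adm(\mu)W_K.$$
\end{thmB}

To prove it, we push the standard apartment $\ca$ by $\mu$ towards a chamber at infinity of the building which is in general position, and then retract onto $\ca$. This gives a map $f:\ca\to\ca$ that does not increase distances, moves each alcove by an admissible element, and points inwards at infinity. The inequality $\bar\nu_w\le\mu^\diamond$ forces $f$ and $w\s$ to agree at some point, and the facet of that point provides $x$ and $K$. All classes in $B(G,\mu)$ are treated in the same way, so there is no need to compare one class with another. In particular, we do not reprove the theorem of \cite{H3} on closures of $\s$-conjugacy classes.

Theorem B gives nonemptiness at a level $K$ that we do not control. The surjectivity in Theorem A, which we prove first, transfers it to all levels. The compatibility property needed for surjectivity follows in a few lines from the subword property (Lemma \ref{commute}).

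\subsection{} Several ideas come from earlier work. Fontaine and Rapoport \cite{FR} obtain the converse to Mazur's inequality for $GL_n$ by applying Laffaille's theorem \cite{La} on strongly divisible lattices to a generic filtration. The work closest to ours is that of Cornut \cite{Co}. He regards a filtration as a nonexpanding self-map of the building and Laffaille's theorem as a fixed point theorem, and so extends the method to unramified groups. The outcome there is a point of the building, with no information on its type. The map $\Phi$ of \S\ref{flow} is the one he uses. What we add is the retraction, which replaces the theory of weakly admissible filtrations by Euclidean geometry, and the passage from a fixed point to $\Adm(\mu)$ and to arbitrary parahoric level.

Proposition \ref{partial} is known from the work of Lusztig \cite{Lu} and He \cite{H1} on partial conjugation; see \cite[\S3]{GH}. We include a direct proof, whose last step is that of \cite[Lemma 3.2]{H2}. For Mazur's inequality we take twisted powers, as in \cite[\S5]{H3} and \cite[Proposition 3.6]{H2}. In place of additivity we use a convexity observation of Kottwitz and Rapoport \cite{KR1}.

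\section{Preliminaries}\label{prelim}

\subsection{} Let $F$, $L$, $\s$ and $G$ be as in the introduction. We make no assumption on the ramification of $G$. Fix a maximal $L$-split torus $S$, defined over $F$, whose apartment $\ca$ in the reduced building $\cb$ of $G_L$ contains a $\s$-stable alcove $\ba$. Let $T$ and $N$ be the centralizer and the normalizer of $S$. Since $G_L$ is quasi-split, $T$ is a torus. Let $I$ be the Iwahori subgroup of $\ba$ and $\Gamma$ the inertia group of $F$.

Put $W_0=N(L)/T(L)$ and $\tW=N(L)/(T(L)\cap I)$. We write $\dot w$ for a lift of $w\in\tW$ to $N(L)$, and omit the dot in double cosets. Fix a special vertex of $\ba$. By \cite{HR}, we have $G(L)=\sqcup_{w\in\tW}IwI$ and
$$\tW=X_*(T)_\Gamma\rtimes W_0=W_a\rtimes\Omega.$$
Here $W_a$ is the affine Weyl group of a reduced root system $\Sigma$, and $\Omega\cong\pi_1(G)_\Gamma$ is the stabilizer of $\ba$.

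The group $\tW$ acts on $V=X_*(T)_\Gamma\otimes\mathbb R$, with $t^\lambda$ acting as the translation by $\lambda$. We identify $\ca$ equivariantly with $V/V^{W_0}$, so that the special vertex is $0$. Let $\varsigma\in GL(V)$ be induced by the action of $\s$ on $X_*(T)_\Gamma$. It has finite order and normalizes $W_0$, and it induces the linear part of the action of $\s$ on $\ca$. Fix $n\ge1$ such that $\s^n$ acts trivially on $\tW$ and on $\ca$, and $(z\varsigma)^n=1$ for all $z\in W_0$.

\subsection{}\label{coxeter} Let $\tS$ be the set of reflections in the walls of $\ba$. It defines the length function $\ell$ and the Bruhat order $\le$ on $\tW$, and both are preserved by $\s$. For $J\subset\tS$, let $W_J$ be the subgroup generated by $J$, and ${}^J\tW$ the set of elements $x$ that are minimal in $W_Jx$. If $W_J$ is finite, then $P_J=IW_JI$ is a parahoric subgroup, and $P_JwP_J=IW_JwW_JI$.

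Put $\tW_{\le y}=\{y'\in\tW;\ y'\le y\}$. We use three standard facts, for $x,y\in\tW$ and $s\in\tS$.

\smallskip
(a) $\{1,s\}\tW_{\le y}=\tW_{\le y}\cup\tW_{\le sy}$ and $\tW_{\le y}\{1,s\}=\tW_{\le y}\cup\tW_{\le ys}$.

(b) $IxIyI\subset\bigcup_{y'\le y}Ixy'I$. If $\ell(xy)=\ell(x)+\ell(y)$, then $IxIyI=IxyI$.

(c) If $x\in{}^J\tW$, then either $xs\in{}^J\tW$, or $xs=s'x$ for some $s'\in J$.
\smallskip

Here (a) follows from the subword property, (b) from the axioms of a Tits system, and (c) is Deodhar's lemma.

\subsection{}\label{newton} The $\s$-conjugacy class $[b]$ of $b\in G(L)$ has a dominant Newton point $\nu_b\in V$ and a Kottwitz invariant $\kappa(b)$ in the group of coinvariants $\Omega_\s$; see \cite{Ko1}, \cite{Ko2}. On $IwI$, the value of $\kappa$ is the image of $w$.

For $w\in\tW$, we have $w\s(w)\cdots\s^{n-1}(w)=t^\lambda$ for some $\lambda$. Put $\nu_w=\lambda/n\in V$. The Newton point of any lift $\dot w$ is the dominant element $\bar\nu_w$ of $W_0\nu_w$. We also need the following well-known fact.

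\smallskip
(a) Every $\s$-conjugacy class of $G(L)$ meets $N(L)$.
\smallskip

We recall the reason. Let $M\subset G_L$ be the Levi subgroup centralizing the slope homomorphism of $b$. The $\s$-centralizer of $b$ is an $F$-form of $M$, with Frobenius $\Ad(b)\circ\s$ \cite[\S3.3, \S4.3]{Ko2}. Like every connected reductive $F$-group, it has a maximal $L$-split torus defined over $F$ \cite[5.1.12]{BT2}. This torus has the form $hSh^{-1}$ with $h\in G(L)$, and it is stable under $\Ad(b)\circ\s$. So $h^{-1}b\s(h)\in N(L)$.

\subsection{}\label{polytope} Let $\mu\in X_*(T)$ be dominant for a fixed Borel subgroup of $G_L$ containing $T$. Let $\umu$ be its image in $X_*(T)_\Gamma$, or in $V$. Let $\s_0$ be the element of $W_0\varsigma$ preserving the dominant chamber, and put $\mu^\diamond=\frac1n\sum_{i=0}^{n-1}\s_0^i(\umu)\in V$. By definition,
$$B(G,\mu)=\{[b];\ \kappa(b)=\mu^\sharp,\ \nu_b\le\mu^\diamond\},$$
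where $\mu^\sharp$ is the image of $t^{\umu}$ in $\Omega_\s$ and $\le$ is the dominance order.

For dominant $v,v'\in V$, the relation $v\le v'$ is equivalent to $v\in\Conv(W_0v')$. Moreover $\Conv(W_0v)+\Conv(W_0v')=\Conv(W_0(v+v'))$, as one sees by comparing the maxima of a linear form on the two sides. Put
$$\Pi=\Conv(W_0\umu),\qquad \Pi^\diamond=\frac1n\sum_{i=0}^{n-1}\varsigma^i(\Pi).$$
Since $\varsigma^i(\Pi)=\Conv(W_0\s_0^i(\umu))$, we get $\Pi^\diamond=\Conv(W_0\mu^\diamond)$. Hence, for $w\in\tW$,
\[\tag{a}\bar\nu_w\le\mu^\diamond\iff\nu_w\in\Pi^\diamond.\]

\subsection{} The admissible set is
$$\Adm(\mu)=\bigcup_{\lambda\in W_0\umu}\tW_{\le t^\lambda}.$$
It is contained in $W_at^{\umu}$. For a $\s$-stable subset $J\subset\tS$ with $W_J$ finite, put $Y_J=P_J\Adm(\mu)P_J$. Thus $X(\mu,b)_J$ consists of the cosets $gP_J$ with $g^{-1}b\s(g)\in Y_J$, and it is nonempty if and only if $[b]$ meets $Y_J$. The precise form of Theorem A is as follows.

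\begin{thm}\label{main}
Let $b\in G(L)$, and let $J\subset J'$ be $\s$-stable subsets of $\tS$ generating finite groups.

(1) $X(\mu,b)_J\ne\emptyset$ if and only if $[b]\in B(G,\mu)$.

(2) The projection $X(\mu,b)_J\to X(\mu,b)_{J'}$ is surjective.
\end{thm}

\section{Change of parahoric level}

\subsection{} We begin with the compatibility property. It is equivalent to \cite[Theorem 6.1]{H3} and to \cite[Proposition 5.1]{HH}.

\begin{lem}\label{commute}
For any $J\subset\tS$, we have $W_J\Adm(\mu)W_J=W_J\Adm(\mu)$.
\end{lem}

\begin{proof}
The set $\Lambda=\{t^\lambda;\ \lambda\in W_0\umu\}$ is a conjugacy class of $\tW$. So $\Lambda\cup s\Lambda=\Lambda\cup\Lambda s$ for $s\in\tS$. Take the elements below each side in the Bruhat order. By \S\ref{coxeter}(a), we get
$$\{1,s\}\Adm(\mu)=\Adm(\mu)\{1,s\}.$$
Hence $W_J\Adm(\mu)$ is stable under right multiplication by every $s\in J$.
\end{proof}

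\begin{prop}\label{partial}
Let $J\subset\tS$ with $W_J$ finite, and let $\cc$ be an orbit of $P_J$ acting on $G(L)$ by $\s$-conjugation. Then $\cc$ meets $IxI$ for some $x\in{}^J\tW$.
\end{prop}

\begin{proof}
Let $E$ be the set of elements of minimal length in $\{w\in\tW;\ \cc\cap IwI\ne\emptyset\}$. We first show that

\smallskip
(a) if $w\in E$, $s\in J$ and $sw<w$, then $sw\s(s)\in E$.
\smallskip

Write an element of $\cc\cap IwI$ as $g_1g_2$ with $g_1\in IsI$ and $g_2\in IswI$. Then $g_2\s(g_1)$ lies in $\cc$, and it lies in $IswI\cup Isw\s(s)I$ by \S\ref{coxeter}(b). The first double coset is excluded by the minimality of $\ell(w)$. As $\ell(sw\s(s))\le\ell(w)$, this proves (a).

Each $w\in E$ can be written as $s_1\cdots s_rx$ with $s_i\in J$, $x\in{}^J\tW$ and $\ell(w)=r+\ell(x)$. Choose $w$ with $r$ minimal. We may assume that $r>0$. By (a), $s_2\cdots s_rx\s(s_1)\in E$, so $x\s(s_1)\notin{}^J\tW$ by the minimality of $r$. By \S\ref{coxeter}(c), $x\s(s_1)=s_{r+1}x$ for some $s_{r+1}\in J$. Now the same argument applies to $s_2\cdots s_{r+1}x\in E$. Continuing, we obtain an infinite sequence $(s_i)$ in $J$ with $x\s(s_i)x^{-1}=s_{i+r}$. The finite set $K$ of its terms satisfies $x\s(K)x^{-1}=K$.

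We have $IwI\subset P_K\dot xI$. After $\s$-conjugating by an element of $I$, we find $p\in P_K$ with $p\dot x\in\cc$. Put $\theta=\Ad(\dot x)\circ\s$. The facets of the parahoric subgroups $P_K$ and $\theta(P_K)$ span the same affine subspace of $\ca$, namely the fixed space of $W_K$. So the same affine roots vanish on them. It follows that $P_K\cap\theta(P_K)$ maps onto the reductive quotients of both groups and identifies them (see \cite[\S4.6]{BT2}). Thus $\theta$ induces a Frobenius endomorphism of the connected reductive quotient $P_K/P_K^+$. By Lang's theorem, there is $h\in P_K$ with $\theta(h)\in P_K\cap\theta(P_K)$ and $h^{-1}p\,\theta(h)\in P_K^+\subset I$. Then $h^{-1}p\dot x\s(h)\in\cc\cap I\dot x$.
\end{proof}

\subsection{} We prove Theorem \ref{main} (2).

Let $gP_{J'}\in X(\mu,b)_{J'}$. By Proposition \ref{partial}, we may choose the representative $g$ so that $g^{-1}b\s(g)\in IxI$ with $x\in{}^{J'}\tW$. Since $g^{-1}b\s(g)\in Y_{J'}$, Lemma \ref{commute} gives $x\in W_{J'}a$ for some $a\in\Adm(\mu)$. As $x$ is minimal in this coset, $x\le a$. So $x\in\Adm(\mu)$, and $gP_J\in X(\mu,b)_J$. \qed

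\smallskip
In particular, $X(\mu,b)_J$ is nonempty if and only if $X(\mu,b)_\emptyset$ is nonempty. So nonemptiness does not depend on $J$.

\section{The map $f:\ca\to\ca$}

\subsection{}\label{building} In this section and the next, we replace vectors and subsets of $V$ by their images in $\ca$, keeping the same notation. Fix an inner product $(\ ,\ )$ on $\ca$ invariant under $W_0$ and $\varsigma$. It defines a $G(L)$-invariant metric $d$ on $\cb$. A map is called \emph{nonexpanding} if it does not increase distances. We recall the following facts; see \cite[\S7.3, \S7.4]{BT1} and, for (a), also \cite[II.2.2]{BH}.

\smallskip
(a) The space $\cb$ is CAT(0). So the function $t\mapsto d(r(t),r'(t))$ is convex for any two geodesic rays $r,r'$ of constant speed.

(b) There is a nonexpanding retraction $\rho:\cb\to\ca$ with $\rho(iv)=v$ for $i\in I$ and $v\in\ca$.

(c) The Borel subgroups of $G_L$ containing $T$ correspond, $W_0$-equivariantly, to the Weyl chambers $C\subset\ca$. We write them as $B_C=TU_C$, with the convention that each element of $U_C(L)$ fixes some translate of $\bar C$ pointwise. The groups $B_C$ and $B_{-C}$ are opposite.

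(d) (Iwasawa decomposition) Every Borel subgroup of $G_L$ has the form $iB_Ci^{-1}$ for some $i\in I$ and some $C$.
\smallskip

All Borel subgroups here are defined over $L$. For a Weyl chamber $C$, let $\mu_C$ be the element of $W_0\umu$ lying in $\bar C$.

\begin{prop}\label{map}
There is a nonexpanding map $f:\ca\to\ca$ with the following properties.

(1) For each $x\in W_a$, there is $a_x\in\Adm(\mu)$ such that $f(x(e))=xa_x(e)$ for all $e\in\bar\ba$.

(2) For each Weyl chamber $C$, there is $z\in\ca$ such that $f(v)=v+\mu_{-C}$ for all $v\in z+\bar C$.
\end{prop}

\subsection{}\label{flow} We first construct $f$.

Choose a Borel subgroup $B$ of $G_L$ that is opposite to every $B_C$. This is possible because we impose finitely many nonempty open conditions on the flag variety, which is irreducible and has a dense set of $L$-points.

Call a pair $(g,C)$ a \emph{chart} if $g\in G(L)$ and $B=gB_Cg^{-1}$. A chart and a point $v\in\ca$ define a ray
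$$r(t)=g(v+t\mu_C),\qquad t\ge0.$$
By \S\ref{building}(d), every coset in $G(L)/I$ contains an element $g$ that belongs to a chart. So every point of $\cb$ is the origin of such a ray.

Let $r'$ be a second such ray, defined by $(g',C')$ and $v'$. Since $B_C$ is its own normalizer, $g'=gu\dot y$, where $u\in U_C(L)$ and $\dot y\in N(L)$ lifts an element $y$ whose linear part sends $C'$ to $C$. Hence $r'(t)=gu(y(v')+t\mu_C)$. By \S\ref{building}(c), $u$ fixes a ray of $\ca$ with direction $\mu_C$. Therefore $d(r(t),r'(t))$ is bounded. A bounded convex function on $[0,\infty)$ is nonincreasing, so
$$d(r(1),r'(1))\le d(r(0),r'(0)).$$
This shows that the formula
$$\Phi(gv)=g(v+\mu_C),\qquad (g,C)\text{ a chart},\ v\in\ca,$$
gives a well-defined nonexpanding map $\Phi:\cb\to\cb$. We put $f=\rho\circ\Phi|_\ca$.

\subsection{} Now we check the two properties in Proposition \ref{map}.

(1) Choose a chart $(\dot xi,C)$ with $i\in I$, and let $\dot t$ be a lift of $t^{\mu_C}$. Since $I$ fixes $\bar\ba$ pointwise, we have
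$$\Phi(x(e))=\Phi(\dot xie)=\dot xi\dot te\qquad\text{for all }e\in\bar\ba.$$
By \S\ref{coxeter}(b), $\dot xi\dot t\in Ixa_xI$ for some $a_x\le t^{\mu_C}$. Then $a_x\in\Adm(\mu)$, and applying $\rho$ gives $f(x(e))=xa_x(e)$.

(2) Both $B$ and $B_{-C}$ are opposite to $B_C$. So there is a chart $(u,-C)$ with $u\in U_C(L)$. By \S\ref{building}(c), if $z$ is deep enough in $C$, then $u$ fixes both $v$ and $v+\mu_{-C}$ for every $v\in z+\bar C$. For such $v$ we get $\Phi(v)=v+\mu_{-C}$. This point lies in $\ca$, so it is fixed by $\rho$. \qed

\begin{rem}
Take $G=PGL_2$, $\ca=\mathbb R$, $\ba=(0,1)$ and $\umu=1$. Then $B$ corresponds to an end of the tree $\cb$ which is not an end of $\ca$. If it branches off from $\ca$ at $0$, then $f(v)$ equals $v+1$ for $v\le-1$, equals $-1-v$ for $-1\le v\le0$, and equals $v-1$ for $v\ge0$.
\end{rem}

\section{Converse to Mazur's inequality}

\subsection{} For $w\in\tW$, the element $w\s$ acts on $\ca$ as an isometry permuting the alcoves. We compare it with $f$.

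\begin{prop}\label{fixed}
Let $w\in\tW$ with $\bar\nu_w\le\mu^\diamond$. Then $f(v)=w\s(v)$ for some $v\in\ca$.
\end{prop}

\begin{proof}
Put $\phi=w\s$, and let $\psi\in W_0\varsigma$ be its linear part. The map $\Theta=\phi^{-1}\circ f$ is nonexpanding, and we look for a fixed point of it. Let $\delta=\inf_{v\in\ca}|\Theta(v)-v|$.

\smallskip
(a) \emph{The infimum is attained.}

For $x\in W_a$ and $e\in\bar\ba$, Proposition \ref{map} (1) gives
$$|\Theta(x(e))-x(e)|=|\gamma_x(e)-e|,\qquad\text{where }\gamma_x=x^{-1}\phi^{-1}xa_x.$$
Each $\gamma_x$ is an isometry of $\ca$ permuting the alcoves. Only finitely many such isometries move some point of $\bar\ba$ by at most $\delta+1$. Since $\bar\ba$ is compact, (a) follows.

\smallskip
Let $v_0$ be a point where the infimum is attained. Put $v_k=\Theta^k(v_0)$ and $\xi=v_1-v_0$, so that $|\xi|=\delta$.

\smallskip
(b) \emph{We have $v_k=v_0+k\xi$ for all $k\ge0$.}

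We argue as one does for the axis of an isometry (cf.\ \cite[II.6.8]{BH}). Since $\Theta$ is nonexpanding and $\delta$ is minimal, $|v_{k+1}-v_k|=\delta$ for all $k$. Let $m_k$ be the midpoint of $[v_k,v_{k+1}]$. The point $\Theta(m_k)$ is within $\delta/2$ of both $v_{k+1}$ and $v_{k+2}$, so it equals $m_{k+1}$. Hence $|v_{k+2}-v_k|=2|m_{k+1}-m_k|\ge2\delta$. This forces $v_{k+2}-v_{k+1}=v_{k+1}-v_k$, and (b) follows.

\smallskip
Choose a Weyl chamber $C$ with $\xi\in\bar C$, and put $\lambda=\mu_{-C}$.

\smallskip
(c) \emph{We have $\psi(\xi)=\xi$ and $(\nu_w,\xi)+\delta^2\le(\lambda,\xi)$.}

Let $z$ be as in Proposition \ref{map} (2). For integers $k,l\ge0$ we have
$$f(v_0+k\xi)=\phi(v_{k+1})=\phi(v_0)+(k+1)\psi(\xi),\qquad f(z+l\xi)=z+l\xi+\lambda.$$
As $f$ is nonexpanding,
$$|\phi(v_0)-z-\lambda+(k+1)\psi(\xi)-l\xi|\le|v_0-z+(k-l)\xi|.$$
Letting $k=l\to\infty$, we find $\psi(\xi)=\xi$. Next take $l=0$ and square both sides. The terms in $k^2$ cancel. Comparing the coefficients of $k$, we find
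$$(\phi(v_0)-v_0,\xi)+\delta^2\le(\lambda,\xi).$$
Since $\phi^n$ is the translation by $n\nu_w$, we have $n\nu_w=\sum_{i=0}^{n-1}\psi^i(\phi(v_0)-v_0)$. As $\psi$ is orthogonal and fixes $\xi$, this gives $(\nu_w,\xi)=(\phi(v_0)-v_0,\xi)$. So (c) holds.

\smallskip
Finally we use the hypothesis on $w$. By \S\ref{polytope}(a), $\nu_w\in\Pi^\diamond$. Since $\varsigma^i(\Pi)=\psi^i(\Pi)$, we can write $\nu_w=\frac1n\sum_{i=0}^{n-1}\psi^i(p_i)$ with $p_i\in\Pi$. The vectors $\lambda$ and $\xi$ lie in opposite closed chambers, so the linear form $(\,\cdot\,,\xi)$ takes its minimum on $\Pi$ at $\lambda$. Thus
$$(\nu_w,\xi)=\frac1n\sum_{i=0}^{n-1}(p_i,\xi)\ge(\lambda,\xi).$$
Together with (c), this gives $\delta=0$. So $f(v_0)=\phi(v_0)$.
\end{proof}

\subsection{} We prove Theorem B.

Write the point given by Proposition \ref{fixed} as $x(e)$, with $x\in W_a$ and $e\in\bar\ba$. Put $w'=x^{-1}w\s(x)$. By Proposition \ref{map} (1), the equality $w\s(x(e))=f(x(e))$ becomes
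$$a_x^{-1}w'(\s(e))=e.$$
Both $a_x$ and $w'$ lie in $W_at^{\umu}$, so $a_x^{-1}w'\in W_a$. Both $e$ and $\s(e)$ lie in $\bar\ba$, which meets each $W_a$-orbit exactly once. Hence $\s(e)=e$, and $a_x^{-1}w'$ fixes $e$. The stabilizer of $e$ in $W_a$ is the finite group $W_K$, where $K=\{s\in\tS;\ s(e)=e\}$. The set $K$ is $\s$-stable because $\s(e)=e$, and $w'\in a_xW_K\subset\Adm(\mu)W_K$. \qed

\subsection{} We deduce the ``if'' part of Theorem \ref{main} (1).

Let $[b]\in B(G,\mu)$. By \S\ref{newton}(a), $[b]$ contains a lift of some $w\in\tW$, and then $\bar\nu_w=\nu_b\le\mu^\diamond$. Since $\kappa(b)=\mu^\sharp$, the images of $w$ and $t^{\umu}$ in $\Omega$ differ by an element of $(1-\s)\Omega$. After $\s$-conjugating $w$ by an element of $\Omega$, we may therefore assume that $w\in W_at^{\umu}$. By Theorem B, $[b]$ meets $Y_K$ for some $\s$-stable $K$ with $W_K$ finite. So $X(\mu,b)_K\ne\emptyset$. By Theorem \ref{main} (2), $X(\mu,b)_\emptyset\ne\emptyset$, and hence $X(\mu,b)_J\ne\emptyset$. \qed

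\section{Mazur's inequality}

\subsection{} We return to the action of $\tW$ on $V$. The next lemma is a special case of the fact that admissible elements are permissible \cite{KR1}.

\begin{lem}\label{perm}
If $a\in\s^i(\Adm(\mu))$, then $a(0)\in\varsigma^i(\Pi)$.
\end{lem}

\begin{proof}
The set $\s^i(\Adm(\mu))$ consists of the elements below the translations $t^\lambda$ with $\lambda\in\varsigma^i(W_0\umu)$, and the assertion holds for these translations. So it suffices to pass from $a$ to $ra$, where $r$ is an affine reflection with $ra<a$.

Write $r(v)=v-(\alpha(v)-k)\alpha^\vee$ with $\alpha\in\Sigma$ and $k\in\mathbb Z$, choosing the signs so that $\alpha<k$ on $\ba$. The wall of $r$ separates $\ba$ from $a(\ba)$. So $0\le k\le\alpha(v)$ for $v=a(0)$. Hence $r(v)$ lies on the segment from $v$ to $s_\alpha(v)$. As $\varsigma^i(\Pi)$ is convex and $W_0$-stable, it contains $r(v)$ if it contains $v$.
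\end{proof}

\subsection{} We prove the ``only if'' part of Theorem \ref{main} (1).

Suppose that $X(\mu,b)_J\ne\emptyset$. By Theorem \ref{main} (2), $[b]$ contains an element $g$ of $I\Adm(\mu)I$. Since $\Adm(\mu)\subset W_at^{\umu}$, we have $\kappa(b)=\mu^\sharp$.

By \S\ref{newton}(a), $h^{-1}g\s(h)=\dot w\in N(L)$ for some $h\in G(L)$, say $h\in IyI$. For every positive multiple $m$ of $n$, we have $\s^m(h)\in IyI$ and
$$\dot w\s(\dot w)\cdots\s^{m-1}(\dot w)=h^{-1}g\s(g)\cdots\s^{m-1}(g)\s^m(h).$$
Applying \S\ref{coxeter}(b) repeatedly, we obtain
$$w\s(w)\cdots\s^{m-1}(w)=y^{-1}a_0a_1\cdots a_{m-1}y'$$
for some $a_i\in\s^i(\Adm(\mu))$ and $y'\le y$. Evaluate both sides at $0\in V$. Note that $x_1x_2(0)\in x_1(0)+W_0\,x_2(0)$ for all $x_1,x_2\in\tW$. So Lemma \ref{perm} gives
$$m\nu_w\in y^{-1}(0)+\sum_{i=0}^{m-1}\varsigma^i(\Pi)+W_0\,y'(0).$$
The sum in the middle equals $m\Pi^\diamond$, and the other two terms are bounded independently of $m$. Dividing by $m$ and letting $m\to\infty$, we find $\nu_w\in\Pi^\diamond$. By \S\ref{polytope}(a), $\nu_b=\bar\nu_w\le\mu^\diamond$. Thus $[b]\in B(G,\mu)$, and Theorem \ref{main} is proved. \qed

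\begin{thebibliography}{HN2}

\bibitem[BH]{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[BT1]{BT1} F. Bruhat and J. Tits, \emph{Groupes r\'eductifs sur un corps local. I}, Publ. Math. IH\'ES 41 (1972).

\bibitem[BT2]{BT2} F. Bruhat and J. Tits, \emph{Groupes r\'eductifs sur un corps local. II}, Publ. Math. IH\'ES 60 (1984).

\bibitem[Co]{Co} C. Cornut, \emph{Mazur's inequality and Laffaille's theorem}, arXiv:1509.00574.

\bibitem[FR]{FR} J.-M. Fontaine and M. Rapoport, \emph{Existence de filtrations admissibles sur des isocristaux}, Bull. Soc. Math. France 133 (2005).

\bibitem[Ga]{Ga} Q. Gashi, \emph{On a conjecture of Kottwitz and Rapoport}, Ann. Sci. \'Ec. Norm. Sup\'er. 43 (2010).

\bibitem[GH]{GH} U. G\"ortz and X. He, \emph{Basic loci of Coxeter type in Shimura varieties}, Camb. J. Math. 3 (2015).

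\bibitem[HH]{HH} T. Haines and X. He, \emph{Vertexwise criteria for admissibility of alcoves}, Amer. J. Math. 139 (2017), arXiv:1411.5450.

\bibitem[HR]{HR} T. Haines and M. Rapoport, \emph{On parahoric subgroups}, Adv. Math. 219 (2008).

\bibitem[Ha]{Ha} P. Hamacher, \emph{The geometry of Newton strata in the reduction modulo $p$ of Shimura varieties of PEL type}, Duke Math. J. 164 (2015).

\bibitem[H1]{H1} X. He, \emph{Minimal length elements in some double cosets of Coxeter groups}, Adv. Math. 215 (2007).

\bibitem[H2]{H2} X. He, \emph{Geometric and homological properties of affine Deligne-Lusztig varieties}, Ann. of Math. 179 (2014), arXiv:1201.4901.

\bibitem[H3]{H3} X. He, \emph{Kottwitz-Rapoport conjecture on unions of affine Deligne-Lusztig varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016), arXiv:1408.5838.

\bibitem[HN1]{HN1} X. He and S. Nie, \emph{Minimal length elements of extended affine Weyl groups}, Compos. Math. 150 (2014).

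\bibitem[HN2]{HN2} X. He and S. Nie, \emph{On the acceptable elements}, Int. Math. Res. Not. (2018), arXiv:1408.5836.

\bibitem[Ko1]{Ko1} R. Kottwitz, \emph{Isocrystals with additional structure}, Compositio Math. 56 (1985).

\bibitem[Ko2]{Ko2} R. Kottwitz, \emph{Isocrystals with additional structure. II}, Compositio Math. 109 (1997).

\bibitem[KR1]{KR1} R. Kottwitz and M. Rapoport, \emph{Minuscule alcoves for $GL_n$ and $GSp_{2n}$}, Manuscripta Math. 102 (2000).

\bibitem[KR2]{KR2} R. Kottwitz and M. Rapoport, \emph{On the existence of $F$-crystals}, Comment. Math. Helv. 78 (2003).

\bibitem[La]{La} G. Laffaille, \emph{Groupes $p$-divisibles et modules filtr\'es: le cas peu ramifi\'e}, Bull. Soc. Math. France 108 (1980).

\bibitem[Lu]{Lu} G. Lusztig, \emph{Parabolic character sheaves. I, III}, Mosc. Math. J. 4 (2004) and 10 (2010).

\bibitem[Ra]{Ra} M. Rapoport, \emph{A guide to the reduction modulo $p$ of Shimura varieties}, Ast\'erisque 298 (2005).

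\bibitem[RR]{RR} M. Rapoport and M. Richartz, \emph{On the classification and specialization of $F$-isocrystals with additional structure}, Compositio Math. 103 (1996).

\bibitem[Vi]{Vi} E. Viehmann, \emph{Newton strata in the loop group of a reductive group}, Amer. J. Math. 135 (2013).

\bibitem[Wi]{Wi} J.-P. Wintenberger, \emph{Existence de $F$-cristaux avec structures suppl\'ementaires}, Adv. Math. 190 (2005).

\end{thebibliography}

\end{document}
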